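\documentclass[11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\GM}{\mathcal{GM}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{section}

\title[Odd-degree unirationality of Gushel--Mukai fourfolds]{Gushel--Mukai fourfolds with unirational parametrizations of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a general Gushel--Mukai fourfold of discriminant $d$ has unirational parametrizations of coprime degrees if $d\equiv 2 \pmod 8$ or $d\equiv 4\pmod{16}$. This covers every discriminant for which there is an \emph{associated K3 surface}.
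\end{abstract}

\maketitle

\section*{Introduction}

Every complex Gushel--Mukai fourfold $X$ is the target of a rational map $\PP^4\dashrightarrow X$ of degree $2$ (see \cite[Section~3]{DIM}). The rationality problem asks for such a map of degree $1$. In this paper we look for maps of odd degree.

The natural candidates lie in the hypersurfaces $\GM_d$ of the moduli space which parametrize Hodge-special fourfolds of discriminant $d$. These fourfolds have an associated K3 surface exactly when $8\nmid d$ and all odd prime factors of $d$ are congruent to $1$ modulo $4$ (see \cite[Section~6.2]{DIM}). They were shown to be rational for $d=10$ in \cite{DIM} and for $d=20$ by Hoff and Staglian\`o \cite{HS}, in support of the expectation that an associated K3 surface implies rationality.

Recent work has changed this picture. A very general Gushel--Mukai fourfold is irrational \cite{BMP}, and so is the very general member of infinitely many $\GM_d$ \cite{Fay}. For cubic fourfolds, the preprint \cite{OA} asserts that an associated K3 surface does not imply rationality. One is led to ask which weaker property does follow, for all discriminants at once. For cubics, Hassett and Tschinkel \cite{HT} obtained parametrizations of odd degree from the secant lines to a rational surface. Voisin \cite{Vo2} used secant lines to prove that $\mathrm{CH}_0$ is universally trivial when $4\nmid d$, and Singh \cite{Si} has now obtained parametrizations of odd degree for all these $d$.

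In Theorem~\ref{main} we show that a general fourfold in $\GM_d$ has a unirational parametrization of odd degree whenever
\begin{equation}\label{cong}\tag{$*$}
d\equiv 2 \pmod 8\qquad\text{or}\qquad d\equiv 4\pmod{16}.
\end{equation}
Every discriminant with an associated K3 surface satisfies \eqref{cong}. The theorem stops short of rationality: we do not decide whether any of these fourfolds is rational or stably rational, and we do not compute the odd degree.

A Gushel--Mukai fourfold is cut out by quadrics, so a secant line has no third point and the construction for cubics is not available. When $d\equiv2\pmod 8$, conics provide an easy substitute. The main case is $d\equiv 4\pmod{16}$, the series containing the family of \cite{HS}. There we count the coplanar quadruples on quartic del Pezzo surfaces which consist of a general point and three points of a fixed rational surface. The count is odd, but it does not directly produce a rational variety. We obtain one from a general statement, Proposition~\ref{cut}: a variety which is $p$-retract rational in the sense of Merkurjev \cite{Me} has a unirational parametrization of degree prime to $p$.

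\section{Background on Gushel--Mukai fourfolds}\label{background}

We work over $\CC$. Let $V$ be a vector space of dimension $5$, and let $U$ be the tautological subbundle on $\Gr(2,V)\subset\PP^9$. Fix a skew form $\omega$ of rank $4$ on $V$, with kernel $v_0\in\PP(V)$. It defines a smooth hyperplane section $Y$ of $\Gr(2,V)$. Away from codimension $2$ in moduli, a Gushel--Mukai (GM) fourfold is a smooth member $X$ of $|\cO_Y(2)|$, and we only consider these. The group $\Pic(X)$ is generated by the hyperplane class $H$, and
\[
H^4=10,\qquad c_1(X)=2H,\qquad c_2(X)=3\sigma_2+4\sigma_{1,1}.
\]

Let $A(X)\subset H^4(X,\ZZ)$ be the lattice of Hodge classes. For $\Sigma\in A(X)$ put
\[
a=\Sigma\cdot\sigma_2,\qquad b=\Sigma\cdot\sigma_{1,1},\qquad n=\Sigma\cdot H^2=a+b .
\]
The classes $\sigma_2$ and $\sigma_{1,1}$ have $b=2$. Together with $\Sigma$, they span a lattice of discriminant
\begin{equation}\label{disc}
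4\Sigma^2-2\bigl(b^2+(a-b)^2\bigr).
\end{equation}
We use the following known facts.
\begin{itemize}
\item For $X$ very general in a component of $\GM_d$, the lattice $A(X)$ has rank $3$ and discriminant $d$ \cite[Section~6]{DIM}.
\item Every class in $A(X)$ is algebraic \cite{Pe}.
\item For $d\equiv 2\pmod 8$, the periods of $\GM_d$ lie on two divisors. On one of them $A(X)$ contains a class with $b$ odd, and on the other a class with $a-b$ odd. The duality involution of the period domain exchanges the two divisors \cite[Section~6]{DIM}. Two GM fourfolds whose periods are equal, or exchanged by this involution, are birational (see \cite[Section~4]{DK1}, together with \cite{DK2,OG}).
\end{itemize}

We need two standard families of subvarieties of $X$ (see \cite{IM,DK1}). For $v\in\PP(V)$, and for a hyperplane $V_4\in P:=\PP(V^\vee)$, set
\[
C_v=\{y\in X: v\subset U_y\},\qquad S_{V_4}=\{y\in X: U_y\subset V_4\}.
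\]
If $X$ contains no plane and $v\neq v_0$, then $C_v$ is a conic. Each $S_{V_4}$ is a surface, cut out by a quadric on the quadric threefold $\Gr(2,V_4)\cap Y\subset\PP^4$. This threefold is smooth unless $v_0\subset V_4$, and then it has a single singular point. The total space $\cS\subset P\times X$ of the second family is a $\PP^2$-bundle over $X$. The generic fibre $S$ of $\cS\to P$ is a smooth quartic del Pezzo surface over $\CC(P)$. We write $\eta$ for the hyperplane class of $P$.

\begin{lemma}\label{general}
Outside a subset of codimension at least $2$ in $|\cO_Y(2)|$, the fourfold $X$ contains no plane, and each of its points lies on a smooth conic $C_v$. In particular, this holds for the general member of each component of $\GM_d$.
\end{lemma}

\begin{proof}
The planes in $Y$ form a family of dimension $4$, and each imposes $6$ conditions on quadrics. So we may assume that $X$ contains no plane.

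Suppose that $C_v$ is singular for general $v\subset U_y$. The lines of $\Gr(2,V)$ through $y$ form the Segre variety $\PP(U_y)\times\PP(V/U_y)$ in the projectivized tangent space. The space $\PP(T_yC_v)$ is the intersection of $\{v\}\times \PP(V/U_y)$ with $\PP(T_yX)=\PP^3$. It is the kernel of a $2\times3$ matrix which is linear in $v$.

Assume first that this kernel is a point for general $v$. These points describe a rational curve of bidegree $(1,k)$ with $k\le2$, and $X$ contains the cone over this curve with vertex $y$. For $k=0$ the cone is a plane. For $k=1$ it is a singular hyperplane section of some $\Gr(2,V_4)\cap Y$; such surfaces depend on at most $7$ parameters and impose $9$ conditions. For $k=2$ it is a cone over a twisted cubic, determined by $y$ and $T_yX\subset T_yY$; such cones depend on at most $9$ parameters and impose $12$ conditions.

Otherwise the general kernel is a line. These pairwise disjoint lines sweep out a smooth quadric in $\PP(T_yX)$, necessarily of the form $\PP(U_y)\times\PP(V_4/U_y)$. Hence $T_yX=T_y\Gr(2,V_4)$. Then $v_0\subset V_4$ and $y$ is the singular point of $\Gr(2,V_4)\cap Y$. There are $3$ parameters for $V_4$, while passing through $y$ with the given tangent space imposes $5$ conditions.
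\end{proof}

From now on $X$ has the two properties of Lemma~\ref{general}.

\begin{lemma}\label{surface}
Assume that $A(X)$ contains a class with $b$ odd. Then $S$ has a $\CC(P)$-point. Moreover, $X$ contains a rational surface $\Sigma$ with $b$ odd such that every scheme point of $\Sigma$ is the image of a point with the same residue field under some morphism from a smooth rational variety to $X$.
\end{lemma}

\begin{proof}
An algebraic class with $b$ odd induces a zero-cycle of odd degree on $S$. By the theorems of Springer and Amer--Brumer \cite{Br}, an intersection of two quadrics with such a cycle has a rational point. So $S$ is unirational over $\CC(P)$ \cite[\S\S29--30]{Ma}, and we get a dominant map $P\times\Aff^2\dashrightarrow\cS$ over $P$. Restrict it to the graph of a map $P\dashrightarrow\Aff^2$ with general $1$-jet at a general point. This gives a rational section of $\cS\to P$ whose projection $\varepsilon:P\dashrightarrow X$ is dominant.

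The closure of this section in $\cS$ has class $i\eta^2+jH\eta+\gamma$, with $i,j\in\ZZ$ and $\gamma\in A(X)$. The classes $\eta^2,\eta^3,\eta^4$ push forward to $1,H,\sigma_{1,1}$ on $X$. Intersecting with $\eta^4$ gives $\gamma\cdot\sigma_{1,1}=1$. Let $\Lambda=\{V_4: V_4\supset V_2\}$ be a general plane in $P$. Then
\[
\varepsilon_*[\Lambda]=i\sigma_{1,1}+jH^2+\gamma ,
\]
and this class has $b$ odd.

We claim that $\varepsilon|_\Lambda$ is injective off a finite set. The fibres of $\varepsilon$ on its domain have dimension at most $2$. Those of dimension $2$ lie over a set of dimension at most $1$. For every $y$ in this set we have $U_y\cap V_2=0$, so the only possible preimage of $y$ in $\Lambda$ is $U_y+V_2$. The pairs of distinct points which lie in one of the other fibres form a set of dimension at most $4$ in $P\times P$. By Kleiman's transversality theorem, this set meets $\Lambda\times\Lambda$ in finitely many points. The claim follows.

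Let $\Sigma$ be the closure of $\varepsilon(\Lambda)$, and resolve $\varepsilon|_\Lambda$ by a blow-up $\tilde\Lambda\to\Lambda$. By the claim, $\tilde\Lambda\to\Sigma$ is birational. A curve in $\Sigma$ is either the birational image of a curve in $\Lambda$, or the image of an exceptional curve. In the first case its generic point lifts to $\tilde\Lambda$. In the second it lifts to the normalization of the curve, which is $\PP^1$. For closed points there is nothing to prove.
\end{proof}

\section{Parametrizations of odd degree}\label{odd}

We first explain how to pass from a multisection to a parametrization. The charts in the next proof are those used by Gromov \cite{Gr} and by Bogomolov and B\"ohning \cite{BB} to show that blow-ups preserve uniform rationality.

\begin{lemma}\label{pic}
Let $R$ be obtained from $\PP^m$ by successive blow-ups along smooth centres. Then $\Pic(R)$ is generated by classes of rational prime divisors.
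\end{lemma}

\begin{proof}
We prove two statements by induction, for every finite set $F$ of closed points of $R$: some neighbourhood of $F$ is isomorphic to an open subset of $\Aff^m$, and $\Pic(R)$ is generated by rational prime divisors which avoid $F$. Both hold for $\PP^m$.

Let $\pi:R\to R'$ be the blow-up of a smooth irreducible centre $B$ of codimension $c\geq2$, with exceptional divisor $E$. Enlarge $F$ so that it meets $E$. Identify a neighbourhood of $\pi(F)$ with an open subset of $\Aff^m$, and choose general linear coordinates $(u,t)\in\Aff^{m-c+1}\times\Aff^{c-1}$. The projection $u$ is finite on the closure of $B$, and is a closed immersion on it over a neighbourhood of $u(\pi(F))$. Over this neighbourhood, $B$ has equations $f(u)=0$, $t=g(u)$. Hence $R$ has a chart with coordinates $(u,\theta)$, where
\[
t-g(u)=f(u)\,\theta .
\]
Since the coordinates are general, $f$ does not vanish at the points of $\pi(F)\setminus B$, and $df$ does not vanish on the normal directions given by $F\cap E$. So this chart contains $F$.

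For general $\lambda\in\CC$, the closure of $\{\theta_1=\lambda\}$ is a rational divisor which avoids $F$. It is the strict transform of a divisor with multiplicity one along $B$, so its class lies in $\pi^*\Pic(R')-E$. Finally, a prime divisor of $R'$ which avoids $\pi(F)$ does not contain $B$, so its pull-back is its strict transform. This completes the induction.
\end{proof}

\begin{proposition}\label{cut}
Let $R\to T$ be a dominant morphism of varieties, with $R$ smooth and rational, and let $p$ be a prime. If the generic fibre has a closed point of degree prime to $p$, then $T$ has a unirational parametrization of degree prime to $p$.
\end{proposition}

\begin{proof}
Put $m=\dim T$. We may assume that $\dim R>m$. On the smooth generic fibre, zero-cycles can be moved into any dense open subset \cite[p.~599]{CT}. So we may assume that $R$ is open in some $\Aff^N$ and contains an $m$-fold $Z$ whose degree over $T$ is prime to $p$.

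A general projection to $\Aff^{m+1}$ is birational on $Z$. Thus $Z$ lies on the graph of a rational map $\Aff^{m+1}\dashrightarrow\Aff^{N-m-1}$ which is defined at the generic point of the image of $Z$. We obtain a map $\PP^{m+1}\dashrightarrow T$ whose restriction to some hypersurface has degree prime to $p$. Take $T$ projective, and resolve this map by blow-ups along smooth centres, getting a morphism $R'\to T$. The push-forward $\Pic(R')\to \mathrm{CH}_m(T)=\ZZ$ is nonzero modulo $p$. By Lemma~\ref{pic}, it is nonzero modulo $p$ on some rational divisor.
\end{proof}

Let $T$ be a smooth variety and let $L\supset\CC$ be a field. We call a point of $T(L)$ \emph{accessible} if it lifts to $R(L)$ for some \emph{smooth} morphism $R\to T$ from a rational variety $R$. A pair of accessible points is accessible in the product.

\begin{lemma}\label{lift}
Let $T'\to T$ be a dominant morphism of smooth varieties with rational generic fibre, for instance a birational morphism. A point of $T'(L)$ whose image is accessible is itself accessible.
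\end{lemma}

\begin{proof}
The point lifts to $R\times_TT'$, which is smooth over $T'$. Since $\CC(T')$ is purely transcendental over $\CC(T)$, this fibre product is irreducible, and its function field is purely transcendental over $\CC(R)$.
\end{proof}

On $X$ the smoothness in the definition can always be arranged. The argument is a version of Gromov's composition of sprays \cite{Gr}.

\begin{lemma}\label{spray}
Let $R\to X$ be any morphism from a smooth rational variety. Then the image of every point of $R(L)$ is accessible. Consequently, any morphism from a smooth variety to $X$ takes accessible points to accessible points.
\end{lemma}

\begin{proof}
Let $M$ be the variety of triples $(y,v,y')$ such that $C_v$ is a smooth conic containing $y$ and $y'$. Let $\alpha,\beta:M\to X$ be the two projections. Each of them makes $M$ a Zariski $\PP^1$-bundle over an open subset of $\PP_X(U)$, and each is surjective by Lemma~\ref{general}. Let $M_k=M\times_X\dots\times_XM$ be the variety of chains of length $k$. For $y\in X(L)$, the chains starting at $y$ form a smooth $L$-rational variety $M_k(y)$.

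We claim that the endpoint map $M_4(y)\to X_L$ is dominant. We may take $L$ algebraically closed. The closures of the images of the $M_k(y)$ are irreducible. They increase strictly until they reach a variety $Z$ which contains every smooth $C_v$ that it meets. The points $v$ of these conics then fill a variety $D\subset\PP(V)$ with $\dim D=\dim Z$, and $D$ contains the line $\PP(U_z)$ for each $z\in Z$. This is impossible if $\dim Z\leq1$. If $\dim Z=2$, then $D$ is a plane and so is $Z$, which is excluded. If $\dim Z=3$, then $Z$ is ample and meets every $C_v$, so that $\dim D=4$, a contradiction. The claim follows.

By generic smoothness, $M_4(y)$ has an $L$-point at which the endpoint map is smooth. This chain followed by its reverse is an $L$-point of $M_8(y)$ which ends at $y$, and the endpoint map is smooth there too. So if $y$ lifts to $R(L)$, it lifts to the locus where the endpoint map $R\times_XM_8\to X$ is smooth. This locus is a rational variety.
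\end{proof}

Let $X^{[2]}$ be the Hilbert scheme of subschemes of length $2$ in $X$. For a surface $\Sigma\subset X$, let $\Sigma^{[2]}\subset X^{[2]}$ be the closure of the set of pairs of distinct points of $\Sigma$.

\begin{lemma}\label{pairs}
Let $\Sigma$ be as in Lemma~\ref{surface}. Every $L$-point of $\Sigma$ is accessible in $X$, and every $L$-point of $\Sigma^{[2]}$ is accessible in $X^{[2]}$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemmas~\ref{surface} and~\ref{spray}. Let $Z\subset X_L$ have length $2$ and support in $\Sigma_L$. If $Z$ consists of two $L$-points, use the \'etale map $(X\times X)\setminus\Delta\to X^{[2]}$. Otherwise $Z$ has a single point. This point lifts along a smooth morphism $R\to X$ with $R$ affine and rational, and by smoothness so does $Z$. The subschemes of $R$ which embed in $X$ form an open subset of $R^{[2]}$, smooth over $X^{[2]}$ by the infinitesimal criterion. Finally $R^{[2]}$ is rational, because the symmetric square of an affine space is rational.
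\end{proof}

\begin{lemma}\label{criterion}
Let $f:W\to X$ and $g:W\to T$ be morphisms of smooth projective varieties, and let $\Theta\subset T$ be a subvariety of codimension $\dim W-4$. Assume that $f_*g^*[\Theta]$ is an odd multiple of $[X]$, and that for every $L$ the map $f$ takes all $L$-points of $g^{-1}(\Theta)$ to accessible points. Then $X$ has a unirational parametrization of odd degree.
\end{lemma}

\begin{proof}
The class $g^*[\Theta]$ is represented by a cycle supported on $g^{-1}(\Theta)$ \cite[Chapter~8]{Fu}. One of its components has odd degree over $X$. The generic point of $X$ becomes accessible over the function field of this component, so Proposition~\ref{cut} applies with $p=2$.
\end{proof}

\begin{theorem}\label{main}
Assume that $d\equiv2\pmod 8$ or $d\equiv4\pmod{16}$. Then a general fourfold in each component of $\GM_d$ has a unirational parametrization of odd degree.
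\end{theorem}

\begin{proof}
The fourfolds with this property form a countable union of constructible sets, so it is enough to treat a very general $X$. We may assume that $A(X)$ contains a class with $b$ odd. This follows from \eqref{disc} if $d\equiv4\pmod{16}$, and from duality if $d\equiv2\pmod 8$.

Let $\Sigma$ be the surface of Lemma~\ref{surface}. Since its $b$ is odd, the lattice $\langle\sigma_2,\sigma_{1,1},\Sigma\rangle$ has odd index $k$ in $A(X)$, and
\begin{equation}\label{index}
4\Sigma^2-2\bigl(b^2+(a-b)^2\bigr)=k^2d .
\end{equation}

\emph{The case $d\equiv2\pmod8$.} By \eqref{index}, $a$ is odd. Let $W$ be a smooth projective compactification of $M$ to which $\alpha$ and $\beta$ extend. For general $x\in X$, the fibre $\alpha^{-1}(x)$ is mapped by $\beta$ birationally onto the irreducible surface
\[
F_x=\{y\in X: U_y\cap U_x\ne0\}.
\]
This surface is the intersection of $X$ with a Schubert variety, so $\sigma_2$ is an integer multiple of $[F_x]$. Hence the degree $F_x\cdot\Sigma$ of $\alpha_*\beta^*[\Sigma]$ divides $a$, and is odd. If $w\in W(L)$ and $\beta(w)\in\Sigma(L)$, then $\beta(w)$, $w$ and $\alpha(w)$ are accessible, by Lemmas~\ref{pairs}, \ref{lift} and~\ref{spray} in turn. We conclude by Lemma~\ref{criterion}.

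\emph{The case $d\equiv4\pmod{16}$.} Now \eqref{index} shows that $a-b$ is odd and that $4\Sigma^2-4\equiv4\pmod{16}$. Therefore
\begin{equation}\label{parity}
n\equiv b\equiv1\pmod2,\qquad \Sigma^2\equiv2\pmod4 .
\end{equation}
Take a general $V_4\in P$, a general $Z\in S_{V_4}^{[2]}$ and a general $z\in S_{V_4}$. The plane spanned by $Z$ and $z$ meets $S_{V_4}$ in one more point $x$. Let
\[
W_0\subset P\times X^{[2]}\times X\times X
\]
be the closure of the set of these $(V_4,Z,z,x)$. It is irreducible of dimension $10$.

Choose a $\CC(P)$-point $o$ of $S$, and send $Z\in S^{[2]}$ to the fourth point of $S$ in the plane spanned by $Z$ and $o$. The fibre of this map $S^{[2]}\dashrightarrow S$ over the generic point $y$ is birational to the $\PP^2$ of planes containing $o$ and $y$. Two general points of $X$ lie on exactly one $S_{V_4}$. Thus $X^{[2]}$ and $X\times X$ have the same function fields as $S^{[2]}$ and $S\times S$, and we obtain a rational map $s:X^{[2]}\dashrightarrow X$. Since $W_0$ has the function field of $S^{[2]}\times S$, the map
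\[
W_0\dashrightarrow X\times X,\qquad (V_4,Z,z,x)\mapsto (s(Z),z),
\]
has rational generic fibre.

Let $\tilde X^{[2]}\to X^{[2]}$ be a smooth projective model on which $s$ is regular. Let $W\to W_0$ be a resolution which maps to $\tilde X^{[2]}$. Define $g:W\to X^{[2]}\times X$ by $(Z,z)$ and $f:W\to X$ by $x$, and put $\Theta=\Sigma^{[2]}\times\Sigma$.

Let $w$ be an $L$-point of $g^{-1}(\Theta)$. Its images $Z$ and $z$ are accessible by Lemma~\ref{pairs}. So is its image $\tilde Z$ in $\tilde X^{[2]}$, by Lemma~\ref{lift}, and so is $s(\tilde Z)$, by Lemma~\ref{spray}. Thus $(s(\tilde Z),z)$ is accessible. Applying the last two lemmas again, we find that $w$ and $f(w)$ are accessible. By \eqref{parity} and Proposition~\ref{count} below, $f_*g^*[\Theta]$ is an odd multiple of $[X]$. We conclude by Lemma~\ref{criterion}.
\end{proof}

\begin{corollary}
If $d$ satisfies \eqref{cong}, a general fourfold in $\GM_d$ has unirational parametrizations of coprime degrees. In particular, it is $p$-retract rational for every prime $p$.
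\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with the parametrization of degree $2$ from \cite{DIM}.
\end{proof}

\begin{remark}
Parametrizations of coprime degrees give a decomposition of the diagonal. By specialization \cite{Vo1}, every smooth fourfold in these $\GM_d$ then has one. On the other hand, such parametrizations do not imply retract rationality in general (see \cite[Theorem~1.6]{A1}).
\end{remark}

\section{Counting coplanar quadruples}\label{computations}

It remains to prove the parity statement used above. We keep the notation $W_0,W,f,g$.

\begin{proposition}\label{count}
Let $\Sigma\subset X$ be an irreducible surface, possibly singular, which satisfies \eqref{parity}. Then $f_*g^*[\Sigma^{[2]}\times\Sigma]$ is an odd multiple of $[X]$.
\end{proposition}

Fix a general point $x\in X$, and let $P_x\simeq\PP^2$ be the set of $V_4$ containing $U_x$. Let
\[
\Omega\subset P_x\times X^{[2]}\times X
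\]
be the open set of triples $(V_4,Z,z)$ with $x\notin Z$ and $x\neq z$. It has dimension $14$ and contains the projective variety $\Theta_x=P_x\times\Sigma^{[2]}\times\Sigma$. Let $D_0\subset\Omega$ be the fibre of $W_0$ over $x$. We have to show that $D_0\cdot\Theta_x$ is odd.

Let $\mathcal V\subset V\otimes\cO_P$ be the tautological subbundle, and let $\mathcal E$ be the kernel of the surjection $\omega:\wedge^2\mathcal V\to\cO_P$. The fibres of $\PP(\mathcal E)$ are the linear spans of the surfaces $S_{V_4}$, and
\[
c(\mathcal E)=(1+2\eta)(1+\eta)^{-5}=1-3\eta+5\eta^2+\cdots .
\]
For a bundle $\mathcal F$ on $X$, write $\mathcal F^{[2]}$ for the tautological bundle on $X^{[2]}$ and $\mathcal F_z$ for the pull-back from the last factor. The condition $Z\cup z\subset S_{V_4}$ is the vanishing of a section of $(U^\vee)^{[2]}(\eta)\oplus U^\vee_z(\eta)$. On its zero locus, $x$, $Z$ and $z$ define a map from
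\[
\mathcal A=\cO\oplus\bigl(\cO(H)^{[2]}\bigr)^\vee\oplus\cO(-H)_z
\]
to $\mathcal E$. Let $D\subset\Omega$ be the locus where this map is not injective. Every component of $D$ has dimension at least $6$. By \cite[Chapter~14]{Fu}, the class
\[
\delta=c_4\bigl((U^\vee)^{[2]}(\eta)\bigr)\;c_2\bigl(U^\vee_z(\eta)\bigr)\;c_2(\mathcal E-\mathcal A)
\]
is represented by a $6$-cycle supported on $D$.

\begin{lemma}\label{components}
The components of $D$ are $D_0$ and $D_1=\{(V_4,Z,z): z\in Z\subset S_{V_4}\}$. Both have dimension $6$.
\end{lemma}

\begin{proof}
Each surface $S_{V_4}$ has embedding dimension at most $3$ away from one point. So its subschemes of length $2$ form a family of dimension at most $4$, and those meeting a given line form a family of dimension at most $3$. As $S_{V_4}$ contains no plane, its lines form a family of dimension at most $1$. For general $V_4\in P_x$ the surface is smooth and has finitely many lines. It follows that the pairs $(V_4,Z)$ with $V_4\in P_x$ and $Z\subset S_{V_4}$ form a set of dimension $6$, with a single component of that dimension. The same holds after marking a point $z\in Z$. This accounts for $D_1$.

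Now assume $z\notin Z$, so that $\xi=x\cup Z\cup z$ has length $4$. Recall that $X$ is cut out by quadrics. Also, $x$ lies on finitely many lines and on a $2$-dimensional family of smooth conics, because rational curves through a general point are free.

Suppose that a line $\ell$ contains a subscheme of $\xi$ of length $3$. Then $\ell\subset S_{V_4}$. If $x\in\ell$, there are finitely many $\ell$, each with a pencil of $V_4$, and $(Z,z)$ depends on at most $4$ parameters. If $x\notin\ell$, then $(V_4,\ell)$ depends on at most $2$ parameters and $(Z,z)$ on $3$. These loci have dimension at most $5$.

Otherwise $\xi$ spans a plane $\Pi$, and $\Pi\cap X$ is either a conic or $\xi$ itself. Consider the first possibility. The singular conics through $x$ also depend on at most $2$ parameters. Indeed, such a conic contains one of the lines through $x$. The plane of a double line is tangent to $X$ at $x$. For a pair of lines, note that the lines through any point of $X$ form a family of dimension at most $1$, since $X$ contains no threefold of degree at most $2$. The plane $\Pi$ determines $V_4$, except when $\Pi=\PP(\wedge^2V_3)$. In that case $V_3$ is isotropic for $\omega$, so $V_3=U_x+v_0$ is unique and $V_4$ moves in a pencil. On a conic, $(Z,z)$ depends on $3$ parameters. So this locus also has dimension at most $5$.

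Finally, if $\Pi\cap X=\xi$, then $z$ is determined by $(V_4,Z)$. This gives the single component $D_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{count}]
By Lemma~\ref{components}, $\delta$ is an integral combination of $[D_0]$ and $[D_1]$. So it suffices to show that $D_1\cdot\Theta_x$ is even and that $N=\delta\cdot\Theta_x$ is odd.

We compute on the double cover $B\to X^{[2]}$, where $B$ is the blow-up of $X\times X$ along the diagonal, with exceptional class $e$. The pull-back of $\mathcal F^{[2]}$ is an extension of $\mathcal F_1$ by $\mathcal F_2(-e)$. The pull-back of $[\Sigma^{[2]}]$ is the class of the strict transform $B_\Sigma$ of $\Sigma\times\Sigma$.

Write the Segre class of the diagonal in $\Sigma\times\Sigma$ as $[\Sigma]+t_1+t_0$, with $t_i$ of dimension $i$, and put $\tau=H\cdot t_1$. Under $B_\Sigma\to\Sigma\times\Sigma$, the classes $e,e^2,e^3,e^4$ push forward to
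\begin{equation}\label{segre}
0,\qquad -[\Sigma],\qquad t_1,\qquad -t_0
\end{equation}
on the diagonal. The definition of the intersection product \cite[Chapter~6]{Fu} gives
\begin{equation}\label{self}
\Sigma^2=c_2(X)\cdot\Sigma+c_1(X)\cdot t_1+\deg t_0=3n+b+2\tau+\deg t_0 .
\end{equation}
Let $h_i$ and $\varsigma_i$ be the pull-backs of $H$ and $\sigma_{1,1}$ from the $i$-th factor, the third factor being that of $z$. The class $h_1(h_2-e)e^2$ is pulled back from $X^{[2]}$, so its degree $-n-\tau$ on $B_\Sigma$ is even. Hence $\tau$ is odd.

Set
\[
A_i=\varsigma_i+h_i\eta+\eta^2,\qquad A_2'=A_2-e(h_2+2\eta)+e^2 .
\]
Then $c_4((U^\vee)^{[2]}(\eta))$ pulls back to $A_1A_2'$. View $B$ as the universal subscheme in $X^{[2]}\times X$. In $(P_x\times B)\cap\Omega$, the variety $D_1$ is a generically reduced zero locus of class $A_1A_2'$. By \eqref{segre},
\[
D_1\cdot\Theta_x=\int_{P_x\times B_\Sigma}A_1A_2'\cdot\mathrm{pr}_1^*[\Sigma]=(b-1)\Sigma^2 ,
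\]
which is even.

To compute $N$, put $q_1=h_1+h_2-e$ and $q_2=h_1^2+h_1(h_2-e)+(h_2-e)^2$. Then
\[
c_2(\mathcal E-\mathcal A)=5\eta^2-3\eta(q_1+h_3)+q_2+q_1h_3+h_3^2 .
\]
Integration over a factor $\Sigma$ sends $A_i$, $A_ih_i$ and $A_ih_i^2$ to $b$, $n\eta$ and $n\eta^2$. Integrating over the third factor, we get
\[
2N=\int_{P_x\times B_\Sigma}A_1A_2'\,G,\qquad G=bq_2+(n-3b)\eta q_1+(5b-2n)\eta^2 .
\]
The terms without $e$ contribute
\[
b(2nb+n^2)+2nb(n-3b)+b^2(5b-2n)=3n^2b-6nb^2+5b^3 .
\]
For the other terms we restrict to the diagonal, where $h_1=h_2=h$ and $\varsigma_1=\varsigma_2=\varsigma$. Their coefficients in $A_2'G$, and their contributions to $2N$ according to \eqref{segre}, are as follows.
\[
\begin{array}{c|c|c}
 &\text{coefficient}&\text{contribution}\\ \hline
e^2& 6bh^2+(3n-2b)h\eta+b\varsigma & -(3n^2+4nb+b^2)\\
e^3& -4bh-(n-b)\eta & -(n+3b)\tau\\
e^4& b & -b\deg t_0
\end{array}
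\]
Adding up and eliminating $t_0$ by \eqref{self}, we obtain
\begin{equation}\label{formula}
2N=3n^2b-6nb^2+5b^3-3n^2-nb-(n+b)\tau-b\,\Sigma^2 .
\end{equation}
Since $n$, $b$ and $\tau$ are odd and $\Sigma^2\equiv2\pmod4$, this gives
\[
2N\equiv-(n+1)(b+1)-b\,\Sigma^2\equiv2\pmod 4 .
\]
Hence $N$ is odd.
\end{proof}

\begin{remark}
The surface of degree $9$ used in \cite{HS} to describe $\GM_{20}$ has $(n,b,\tau,\Sigma^2)=(9,3,-7,14)$, and \eqref{formula} gives $N=75$. For $d\equiv12\pmod{16}$ the surface of Lemma~\ref{surface} still exists, but \eqref{index} gives $4\mid\Sigma^2$. Then $N$ is even, and the argument gives no conclusion.
\end{remark}

\end{document}
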